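# An elementary proof of the Ahlberg–Tykesson comparison theorem for Gilbert's disc model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahlberg and Tykesson compared Gilbert's disc model, with radii read from a stationary ergodic random field, to the model with independent radii of the same law. They showed that the dependence can prevent complete coverage, make long segments easier to cover, and move the percolation threshold in either direction. We give a short proof of a stronger form of this theorem. The two coverage statements come from a single Lipschitz field. The threshold statement follows from an exact formula for the ratio of the two critical intensities. The only input from percolation theory is that site percolation on $\mathbb Z^2$ and the constant-radius disc model have non-trivial thresholds.

## 1. Introduction

Let $\eta$ be a Poisson process of intensity $\lambda>0$ in $\mathbb R^2$, and let $\varphi:\mathbb R^2\to[0,\infty)$ be an independent stationary random field. We assume that $\varphi$ is ergodic: every event invariant under all translations has probability 0 or 1. Write $B(x,r)$ for the closed disc with centre $x$ and radius $r$. The occupied set of *Gilbert's disc model with geostatistical marking* is
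$$
\mathcal O=\bigcup_{x\in\eta}B(x,\varphi(x)).
$$
Let $\Phi$ be the law of $\varphi(0)$, and let $\mathcal O_\Phi$ be the occupied set when the radii are instead independent with law $\Phi$. We write $\mathbf P_\lambda$ for probability in either model.

The critical intensity $\lambda_c$ is the infimum of those $\lambda$ for which, with positive probability, the origin lies in an unbounded component of $\mathcal O$. By stationarity, it is equivalent to ask that an unbounded component exist with positive probability. Define $\lambda_\Phi$ in the same way from $\mathcal O_\Phi$.

### Known results

Hall [9] proved that $\mathcal O_\Phi=\mathbb R^2$ almost surely if and only if $\Phi$ has infinite second moment. Gouéré [7] proved that $\lambda_\Phi>0$ otherwise. The main theorem of Ahlberg and Tykesson shows how dependence changes the picture.

**Theorem** ([1, Theorem 1]).

- **(a)** For every $\alpha>0$ there is a stationary ergodic field with $\mathbf E[\varphi(0)^{1+\alpha}]=\infty$ and $\mathbf P_\lambda(0\in\mathcal O)<1$ for all $\lambda>0$.
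- **(b)** There is a stationary ergodic field such that, for all large $n$, a segment of length $n$ is strictly more likely to be covered by $\mathcal O$ than by $\mathcal O_\Phi$.
- **(c)** There is a one-parameter family of stationary ergodic fields in which both $0<\lambda_\Phi<\lambda_c<\infty$ and $0<\lambda_c<\lambda_\Phi<\infty$ occur.

The original proof is the only one I know of. Later work on the model [4] concerns limit theorems.

In [1], parts (a) and (b) use fields built from Poisson cylinders. The proof of (a) is already short. The proof of (b) imports a two-point estimate for Poisson lines [14]. It also imports matching upper and lower exponential bounds for segment coverage, together with the behaviour of their exponent [2].

Part (c) is the hardest. It uses a randomly coloured Poisson–Voronoi tessellation and requires:

- decorrelation estimates for the tessellation and for the occupied set;
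- a finite-size criterion, proved by multiscale renormalisation;
- box-crossing estimates for the constant-radius model arbitrarily close to its critical point;
- a strict inequality between critical intensities, due to Roy and Tanemura [12].

### What is new

We use none of these tools, and we obtain a stronger statement.

**Theorem 1.**

- **(a)** There is a stationary ergodic field with $\mathbf E[\varphi(0)]=\infty$ and $\mathbf P_\lambda(0\in\mathcal O)<1$ for all $\lambda>0$.
- **(b)** There is a stationary ergodic field with the following property. For every $\lambda>0$ there is $c(\lambda)>0$ such that every segment $L$ of length $n\ge1$ satisfies
$$
\mathbf P_\lambda(L\subseteq\mathcal O)\ \ge\ c(\lambda)\sqrt n\;\mathbf P_\lambda(L\subseteq\mathcal O_\Phi)\ >\ 0 .
$$
- **(c)** For every $C>1$ there is a one-parameter family of stationary ergodic fields, all with $\lambda_c,\lambda_\Phi\in(0,\infty)$, along which $\lambda_c/\lambda_\Phi$ takes every value in $[1/C,C]$.

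Each part implies the corresponding part of [1, Theorem 1]. Part (a) also gives a negative answer to Question 2 of [1], which asks whether an infinite mean forces complete coverage.

The main simplification is in (c). We choose fields for which the dependent model is exactly independent site percolation. We then add isolated islands, which change $\Phi$ but leave $\lambda_c$ unchanged. These fields are randomly shifted periodic functions, so they are ergodic, as the theorem requires, though not mixing. We do not reprove the propositions of [1] about the particular cylinder and Voronoi fields.

Sections 2 and 3 contain the whole proof. An independent appendix gives a condensed proof of the complementary Theorem 2 of [1].

### Tools

Besides basic properties of Poisson processes, we use two classical facts.

- **(F1)** The critical probability $p_*$ of independent site percolation on $\mathbb Z^2$ lies in $(0,1)$ [8, Chapter 1].
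- **(F2)** For discs of a fixed positive radius, the critical intensity lies in $(0,\infty)$ [6], [11, Chapter 3].

Suppose that $\varphi$ takes only the values $0$ and $\rho>0$, and let $p=\mathbf P(\varphi(0)=\rho)$. By Poisson thinning, the discs of positive radius in $\mathcal O_\Phi$ form the constant-radius model of intensity $p\lambda$. Discs of radius zero can be ignored in both models. They form a locally finite set of points, which does not affect percolation and almost surely misses any given segment.

## 2. Coverage

Let $\xi$ be a Poisson process on $\mathbb R^2\times(0,\infty)$ with intensity $r^{-7/2}\,dy\,dr$, independent of $\eta$. For each $(y,r)\in\xi$, erect a cone of height $r$ and slope 1 over $y$, and take the upper envelope:
$$
D(x)=\sup_{(y,r)\in\xi}\,\bigl(r-|x-y|\bigr)_+ .
$$
This is a variant of the moving-maximum fields of extreme value theory; see [13].

For $t>0$, the number of points of $\xi$ with $r-|y|>t$ is Poisson with mean
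$$
\int_t^\infty\pi(r-t)^2r^{-7/2}\,dr=\frac{16\pi}{15\sqrt t}.
$$
Hence
$$
\mathbf P(D(0)>t)=1-\exp\Bigl(-\frac{16\pi}{15\sqrt t}\Bigr), \tag{1}
$$
which is of order $t^{-1/2}$ for $t\ge1$. In particular $D(0)$ is almost surely finite, and $\mathbf E[D(0)]=\infty$.

As a supremum of 1-Lipschitz functions that is finite at one point, $D$ is finite everywhere and 1-Lipschitz. The process $\xi$ is stationary and ergodic under translations of the plane, and the construction commutes with translations. So $D$, and every measurable pointwise function of $D$, is a stationary ergodic field.

### Proof of (a)

Take $\varphi=D/2$, which has infinite mean. If the disc centred at $x$ covers the origin, then
$$
2|x|\le D(x)\le D(0)+|x|,
$$
so $|x|\le D(0)$. The origin is therefore uncovered whenever $\eta$ has no point in $B(0,D(0))$. Thus
$$
\mathbf P_\lambda(0\notin\mathcal O)\ \ge\ \mathbf E\bigl[e^{-\lambda\pi D(0)^2}\bigr]\ >\ 0. \qquad\blacksquare
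$$

### Proof of (b)

Let $f_\lambda(n)$ be the probability that unit discs, centred at a Poisson process of intensity $\lambda$, cover a given segment of length $n$. It is positive. Indeed, cover the segment by finitely many non-overlapping discs of radius $1/2$; it suffices that each contains a Poisson point.

We do not need to estimate $f_\lambda(n)$. It is enough to compare two intensities, which we do by a local modification argument of a kind familiar in percolation.

**Lemma 2.** For $0<\mu<\lambda$ and $n>0$,
$$
f_\lambda(n)\ \ge\ \frac n3\,e^{-\pi\mu}\,f_{\lambda-\mu}(4)\,f_\mu(n).
$$

*Proof.* Write the process of intensity $\lambda$ as the union of independent red and blue processes, of intensities $\mu$ and $\lambda-\mu$. On a segment $L$ of length $n$, choose at least $n/3$ points $x_i$ spaced 3 apart. Let $E_i$ be the event that

1. no red centre lies in $B(x_i,1)$;
2. the red discs centred outside $B(x_i,1)$ cover $L\setminus B(x_i,2)$;
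3. the blue discs cover $L\cap B(x_i,2)$.

These three conditions are independent. The first has probability $e^{-\pi\mu}$. The second holds whenever the red discs cover $L$, so it has probability at least $f_\mu(n)$. The third has probability at least $f_{\lambda-\mu}(4)$.

On $E_i$, the point $x_i$ is the only chosen point not covered by a red disc. So the events $E_i$ are disjoint. Each implies that $L$ is covered, and summing their probabilities proves the lemma. $\square$

Now take $\varphi=\mathbf 1_{\{D>1\}}$. By (1), $p=\mathbf P(\varphi(0)=1)$ lies in $(0,1)$. Let $L$ be a segment of length $n\ge1$, and let $z$ be one of its endpoints. Thinning gives
$$
\mathbf P_\lambda(L\subseteq\mathcal O_\Phi)=f_{p\lambda}(n)>0 .
$$
If $D(z)>n+2$, the Lipschitz property gives $\varphi=1$ at every point within distance 1 of $L$. Since $D$ is independent of $\eta$,
$$
\frac{\mathbf P_\lambda(L\subseteq\mathcal O)}{\mathbf P_\lambda(L\subseteq\mathcal O_\Phi)}
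\ \ge\ \mathbf P(D(0)>n+2)\cdot\frac{f_\lambda(n)}{f_{p\lambda}(n)} .
$$
By (1), the first factor is at least a positive constant times $n^{-1/2}$. By Lemma 2, the second is at least a positive constant, depending on $\lambda$, times $n$. $\blacksquare$

## 3. Critical intensities: proof of (c)

**The fields.** Fix an integer $m\ge8$ and a number $\delta\in(0,1/10]$, both to be chosen below. Let $G_m$ be the subgraph of $\mathbb Z^2$ induced by the sites having at least one coordinate divisible by $m$. It is a grid whose faces are $m\times m$ squares.

For a parameter $t\in[0,1/4]$, let $A_t\subset\mathbb R^2$ be the union of

- the *spots*: discs of radius $\delta$ centred at the sites of $G_m$;
- the *islands*: discs of radius $tm$ centred at the centres of the faces.

With $U$ uniform on $[0,m)^2$, define
$$
\varphi_t(x)=\tfrac35\,\mathbf 1_{\{x\in U+A_t\}} .
$$
The set $A_t$ is $m\mathbb Z^2$-periodic, so $\varphi_t$ is stationary. All realisations of $\varphi_t$ are translates of one function. An invariant event therefore contains all of them or none, so $\varphi_t$ is ergodic.

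**The independent model.** Each period cell, of area $m^2$, contains $2m-1$ spots and one island, all disjoint. Let $\lambda_*\in(0,\infty)$ be the critical intensity for discs of radius $3/5$, given by (F2). By thinning,
$$
\lambda_\Phi=\frac{\lambda_*}{p_t},\qquad\text{where}\quad p_t=\mathbf P\bigl(\varphi_t(0)=\tfrac35\bigr)=\frac{2m-1}{m^2}\,\pi\delta^2+\pi t^2 . \tag{2}
$$

**The dependent model.** Condition on $U$, and translate so that $U=0$. Two discs of radius $3/5$ meet exactly when their centres are at most $6/5$ apart. Observe that:

- points in the same spot, or in spots at adjacent sites, are at most $1+2\delta\le6/5$ apart;
- points in spots at distinct non-adjacent sites are at least $\sqrt2-2\delta>6/5$ apart;
- each island is at distance at least $m/4-\delta>6/5$ from the rest of $A_t$.

So discs centred in an island meet only discs centred in the same island, and they belong to bounded components.

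Call a site of $G_m$ *open* if its spot contains a point of $\eta$. Sites are open independently, with probability $1-e^{-\lambda\pi\delta^2}$. By the three observations, $\mathcal O$ has an unbounded component if and only if $G_m$ has an infinite open cluster. Write the critical probability of site percolation on $G_m$ as $1-e^{-\kappa_m}$. Then
$$
\lambda_c=\frac{\kappa_m}{\pi\delta^2}\qquad\text{for every }t\in[0,1/4]. \tag{3}
$$

**A crude bound on $\kappa_m$.** We claim that
$$
0<\kappa_m\le\log\frac{2m}{1-p_*}. \tag{4}
$$
The lower bound follows from (F1), since $G_m$ is a subgraph of $\mathbb Z^2$.

For the upper bound, partition the sites of $G_m$ into the L-shaped blocks
$$
mz+\{(i,0),(0,i):0\le i<m\},\qquad z\in\mathbb Z^2 .
$$
Each block is connected and has $2m-1$ sites. Blocks with adjacent indices $z$ are joined by an edge. If each site is closed with probability $(1-p_*)/(2m)$, then the blocks are entirely open independently, each with probability greater than $p_*$ by the union bound. So the entirely open blocks percolate, which proves (4).

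**Conclusion.** By (2)–(4), both critical intensities lie in $(0,\infty)$, and
$$
\boxed{\ \frac{\lambda_c}{\lambda_\Phi}=\frac{\kappa_m}{\lambda_*}\left(\frac{2m-1}{m^2}+\frac{t^2}{\delta^2}\right).\ }
$$
At $t=0$ the ratio does not depend on $\delta$, and by (4) it is $O(m^{-1}\log m)$. Choose $m$ so that it is less than $1/C$. Then choose $\delta$ so small that the ratio at $t=1/4$ exceeds $C$.

With $m$ and $\delta$ now fixed, the ratio is continuous in $t$. It therefore takes every value in $[1/C,C]$ along the family $(\varphi_t)_{0\le t\le1/4}$. $\blacksquare$

This completes the proof of Theorem 1. The idea that concentrating points on a thin network can help percolation also underlies an example of Błaszczyszyn and Yogeshwaran [3] for Cox processes.

## Appendix. The non-triviality criteria

Theorem 2 of [1] gives general conditions for $\lambda_c>0$ and $\lambda_c<\infty$. It is not used above. For completeness we derive both halves from one inequality, which replaces Propositions 6, 9 and 10 of [1]. The method is the standard renormalisation used in [1] (see also [5, 7, 10]); only the arrangement is shorter.

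Fix $\varepsilon_0\in(0,1/5]$, and put $K=[-n,n]^2$ and $K'=(1+\varepsilon_0/4)K$. Define:

- $\overline\pi(n)$, the supremum of $|\operatorname{Cov}(g_1,g_2)|$ over $[0,1]$-valued $g_1,g_2$ determined by the field on $K'$ and on $K'+((2+\varepsilon_0)n,0)$ respectively;
- $\pi_\lambda(n)$, the probability that some disc centred outside $K'$ meets $K$, which is non-decreasing in $\lambda$ (see the closing remark on this definition);
- $\mathrm{Cross}_M(3n,n)$, the event that the occupied set for the field $\min(\varphi,M)$ crosses $[0,3n]\times[0,n]$ from left to right.

**Theorem 3** ([1, Theorem 2]). Suppose that the law of $\varphi$ is also invariant under right-angle rotations.

- **(a)** If $\overline\pi(n)\to0$, and $\pi_\lambda(n)\to0$ for some $\lambda>0$, then $\lambda_c>0$.
- **(b)** Suppose that, for some $\alpha>0$ and $M<\infty$, we have $\overline\pi(n)\le(\alpha\log n)^{-(1+\alpha)}$ and $\lim_{n\to\infty}\lim_{\lambda\to\infty}\mathbf P_\lambda(\mathrm{Cross}_M(3n,n))=1$. Then $\lambda_c<\infty$.

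*Proof.* Let $X$ be either $\mathcal O$ or its complement. Let $q(n)$ be the probability that a path in $X$ crosses $[0,3n]\times[0,n]$ from bottom to top. We claim that
$$
q(3n)\le49\,q(n)^2+e(n),\qquad e(n):=4\pi_\lambda(5n)+\overline\pi(5n). \tag{5}
$$

Let $E_1,E_2$ be the events that $X$ crosses the strips $[0,9n]\times[0,n]$ and $[0,9n]\times[2n,3n]$ vertically. Then $q(3n)\le\mathbf P_\lambda(E_1\cap E_2)$. Cover each strip by four $3n\times n$ rectangles, with consecutive ones overlapping in an $n\times n$ square. A vertical crossing either stays in one of the four rectangles or crosses one of the three squares horizontally. Hence $\mathbf P_\lambda(E_i)\le7q(n)$.

The strips lie in the squares $K_1,K_2$ of side $10n$ centred at $(5n,-4n)$ and $(5n,(6+5\varepsilon_0)n)$. Enlarge these about their centres by the factor $1+\varepsilon_0/4$, obtaining disjoint squares $K_1',K_2'$. Define $E_i'$ like $E_i$, but using only the discs centred in $K_i'$. The events $E_i$ and $E_i'$ differ with probability at most $\pi_\lambda(5n)$.

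Given $\eta$, the events $E_1',E_2'$ have covariance at most $\overline\pi(5n)$. Their conditional probabilities are independent, being functions of $\eta\cap K_1'$ and $\eta\cap K_2'$. Thus
$$
\mathbf P_\lambda(E_1'\cap E_2')\le\mathbf P_\lambda(E_1')\,\mathbf P_\lambda(E_2')+\overline\pi(5n).
$$
Removing the primes costs at most $2\pi_\lambda(5n)$ on each side, which proves (5).

Put $q_k=q(3^kn)$ and $e_k=e(3^kn)$. Suppose that
$$
q_0\le1/100\qquad\text{and}\qquad \sup_k e_k\le1/200. \tag{6}
$$
Induction using (5) gives $q_k\le1/100$ and $q_{k+1}\le q_k/2+e_k$ for all $k$. So $q_k\to0$ if $e_k\to0$, and $\sum q_k<\infty$ if $\sum e_k<\infty$.

(a) Take $X=\mathcal O$. Choose $n$ so that $\sup_ke_k\le1/200$ at the given $\lambda$. This bound and the convergence $e_k\to0$ persist when $\lambda$ decreases. Since
$$
q_0\le\pi_\lambda(5n)+\mathbf P_\lambda\bigl(\eta\cap[-6n,6n]^2\ne\emptyset\bigr),
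$$
condition (6) holds for all small $\lambda>0$, and then $q_k\to0$.

Surround the origin by a square annulus formed by four overlapping rectangles with sides $3^{k+1}n$ and $3^kn$. An occupied path from the origin to infinity crosses one of them the short way. Such a path thus exists with probability at most $4q_k$, which tends to zero.

(b) Replace $\varphi$ by $\min(\varphi,M)$. This shrinks $\mathcal O$, does not increase $\overline\pi$, and makes $\pi_\lambda(n)=0$ for all $\lambda$ once $n>4M/\varepsilon_0$. Take $X=\mathbb R^2\setminus\mathcal O$. By planar duality, $q(n)=1-\mathbf P_\lambda(\mathrm{Cross}_M(3n,n))$.

Choose first $n$ and then $\lambda$ so large that (6) holds. Since $e_k=O(k^{-1-\alpha})$, we get $\sum q_k<\infty$. Consider the rectangles $[0,3^{k+1}n]\times[0,3^kn]$ for even $k$ and $[0,3^kn]\times[0,3^{k+1}n]$ for odd $k$. By Borel–Cantelli, almost surely all but finitely many have an occupied crossing the long way. Consecutive crossings intersect, so $\mathcal O$ has an unbounded component. $\blacksquare$

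**Remark on $\pi_\lambda$.** The formula displayed in [1] is the probability that the discs centred outside $K'$ *change* $\mathcal O\cap K$. However, [1] treats $\pi_\lambda$ as increasing in $\lambda$ and as equal to 1 under complete coverage, which matches the definition used here.

Our definition loses no case in which the conclusion of (a) holds. Indeed, if $\lambda_c>0$, then $\mathbf P_\lambda(\mathcal O=\mathbb R^2)=0$ for some $\lambda>0$. A disc centred outside $K'$ that meets $K$ covers one of a bounded number of squares of the grid of mesh $\varepsilon_0n/8$. By stationarity, each of these is covered with probability tending to $\mathbf P_\lambda(\mathcal O=\mathbb R^2)=0$. Hence $\pi_\lambda(n)\to0$.
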